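# A Complete Scale of Walks for Artificial Insymmetrised Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract**

Artificial insymmetrised patterns (AIP) assess a stock index by comparing its dot plot with a few standard plots. We find all standards that a random walk with independent, identically distributed steps can produce. No assumption is made on moments, symmetry or tails. The density of dots has a limit law if and only if the walk is attracted to a strictly stable process, is asymptotically linear, or has steps with a slowly varying tail. The stability index can be estimated consistently from a single pattern, although the min–max rescaling removes the units and the plot carries no dates. We also determine which returns are self-similar under filtering and which walks become frozen.

Keywords: econophysics, visualization of data, random walk, occupation measure, stable laws

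PACS code: 05.40.-a, 89.90.+n

## 1. Introduction

A measurement of the state of a market is only as good as the scale it is read against. The purpose of this paper is to establish such a scale for the dot patterns of Pickover [1].

Makowiec [2] applied these patterns to four stock indices and compared them by eye with plots of simulated noises and of a random walk. That study reported that stylized facts can be read from the plots, that filtered returns can look self-similar, and that patterns freeze before a crash. Related empirical work uses recurrence plots [3,4]. It leaves open whether a list of standards is complete, and whether different standards can be told apart.

Mathematically this is a converse problem for a self-normalised statistic. The closest results known to us concern Student's statistic. Giné, Götze and Mason [5] found when it is asymptotically standard normal. Chistyakov and Götze [6] proved that it converges only under stable attraction or for slowly varying tails. Csörgő and Hu [7] obtained the corresponding limits of self-normalised paths.

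Student's statistic uses the end point of the walk and the sum of its squared steps. A density plot at finite resolution shows neither. It shows only how long the walk stays at each level, up to an unknown *random* change of origin and unit. We know of no earlier converse theorem for this information.

In the following we prove such a converse for every law of the steps and give a consistent reading of the stability index, Section 3. The sufficiency of our conditions is a routine consequence of classical theorems. Their necessity and the identification of the limit are the main result. We then characterise self-similarity under filtering, Section 4, and frozen walks, Section 5.

## 2. AIP method

A series $x(0),\dots,x(n)$ is treated as follows:

- Rescale it to $y(t)=(x(t)-x_{\min})/(x_{\max}-x_{\min})$, with $y=0$ for a constant series.
- Choose a delay $\tau$ and mark the dots with polar coordinates $(\pi y(t),\pi y(t+\tau))$.
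- Add rotated or reflected copies if desired.

The *pattern* is the empirical measure of the dots. The *profile* is
$$\rho_n=\frac1{n+1}\sum_{t=0}^n\delta_{y(t)} .$$
These are random measures, and we use the weak topology. Apart from $\tau$ points, the profile is the distribution of the distances of the dots from the centre, in units of $\pi$. So for $\tau=o(n)$, convergence of the pattern implies convergence of the profile.

For a non-constant path $f$ on $[0,t]$, let $\mu_t(f)=t^{-1}\int_0^t\delta_{f(s)}ds$ be its occupation measure. Let $N_t(f)$ be the image of $\mu_t(f)$ under the increasing affine map of $[\inf f,\sup f]$ onto $[0,1]$. The exponent $\psi$ of a Lévy process $L$ is defined by $\mathbb Ee^{i\xi L_t}=e^{-t\psi(\xi)}$.

Our scale has three kinds of standards:

- A *stable walk* has profile $N_1(Z)$. Here $Z$ is strictly $\alpha$-stable, with $\psi(\xi)=z\xi^\alpha$ for $\xi>0$ and $\operatorname{Re}z>0$. Brownian motion is the case $\alpha=2$.
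- A *line* has as its profile the uniform law on $[0,1]$.
- A *single step* has profile $U\delta_0+(1-U)\delta_1$, with $U$ uniform on $[0,1]$.

We measure the roughness of a probability measure $\mu$, with Fourier transform $\hat\mu$, by
$$\mathcal E_\mu(u)=\frac1u\int_u^{2u}|\hat\mu(\xi)|^2d\xi .$$
A shift does not change $\mathcal E_\mu$. Dilating $\mu$ by $D>0$ turns $\mathcal E_\mu(u)$ into $\mathcal E_\mu(Du)$. Below, $c$ and $C$ denote positive constants whose values may change.

## 3. Scale of walks by AIP

Let the logarithm of an index be $x(t)=S_t=X_1+\dots+X_t$. The steps are independent copies of $X$, and $\mathbb P(X\ne0)>0$. Put $G(r)=\mathbb P(|X|>r)$.

**Theorem 1.** *The profile $\rho_n$ converges in law if and only if one of the following holds:*

- **(A)** *$S_n/a_n\to Z_1$ in law, for some $a_n>0$ and some stable walk $Z$.*
- **(B)** *$S_n/a_n\to1$ or $S_n/a_n\to-1$ in probability, for some $a_n>0$.*
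- **(C)** *$G$ is positive and slowly varying at infinity.*

*The limits are the profiles of $Z$, of a line and of a single step, respectively. For any delay $\tau=o(n)$, the same conditions are necessary and sufficient for convergence of the pattern. Two stable walks have the same profile law if and only if one is, in law, a nonzero multiple of the other.*

The idea of the proof is that the fine roughness of a profile retains the unit which the rescaling was meant to remove.

### Sufficiency

In cases (A) and (B), the paths $S_{\lfloor nt\rfloor}/a_n$ converge in the Skorokhod topology [8, Theorem 16.14]. The map $N_1$ is continuous at almost every limit path.

In case (C), $\sum_{i\le n}|X_i|/\max_{i\le n}|X_i|\to1$ in probability [9,10]. The largest step occurs at an asymptotically uniform time, and its sign does not affect the limit law of the profile.

In all three cases, the fraction of times with $|y(t+\tau)-y(t)|>\varepsilon$ tends to zero. The pattern therefore converges to the limit profile placed on the curve radius $=$ angle.

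For the necessity, assume from now on that $\rho_n\to\rho$ in law.

### Step 1: all large-scale limits of the walk

Let $\chi(x)=\max(-1,\min(1,x))$. We use a continuous version of Pruitt's function [11],
$$h(r)=\mathbb E\chi(X/r)^2+|\mathbb E\chi(X/r)| .$$
It is positive and tends to zero as $r\to\infty$. Set
$$b_r=\frac{\mathbb E\chi(X/r)}{h(r)},\qquad \Lambda_r(dx)=\frac{\chi(x)^2\,\mathbb P(X/r\in dx)}{h(r)} .$$
We regard $\Lambda_r$ as a measure on $[-\infty,\infty]$. The pairs $(b,\Lambda)$ satisfying
$$|b|+\Lambda[-\infty,\infty]=1 \tag{1}$$
form a compact metrisable space, in which $r\mapsto(b_r,\Lambda_r)$ is a continuous curve. Its set $\mathcal K$ of limit points as $r\to\infty$ is nonempty, compact and connected.

A pair $(b,\Lambda)$ defines a rate $\kappa=\Lambda\{\pm\infty\}$ and a Lévy process $L$ with
$$\psi(\xi)=-i\xi\big(b-\Lambda\{\infty\}+\Lambda\{-\infty\}\big)+\int_{\mathbb R}\frac{1-e^{i\xi x}+i\xi\chi(x)}{\chi(x)^2}\Lambda(dx).$$
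The integrand equals $\xi^2/2$ at $x=0$.

Suppose the pair is the limit along $r_j\to\infty$. We apply the classical limit theorem for triangular arrays [8, Corollary 15.16 and Theorem 16.14] after truncating the steps at $K_jr_j$, where $K_j\to\infty$ slowly. On the space scale $r_j$ and the time scale $1/h(r_j)$, it gives two facts:

- The steps above the truncation level, which we call *infinite*, arrive in the limit as a Poisson process of rate $\kappa$.
- The walk of the remaining steps converges to $L$ in the Skorokhod topology, independently of these arrivals.

Replacing $r_j$ by $\lambda r_j$ divides the limit path by $\lambda$ and multiplies its clock by a positive constant, fixed by (1). We call this *zooming*. The set $\mathcal K$ is invariant under zooming and contains all limit points of zooms as $\lambda\to0$ or $\lambda\to\infty$.

If $\mathcal K$ is a single point with $\kappa=0$, choosing $a_n$ with $h(a_n)=1/n$ gives
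$$S_n/a_n\to L_1\quad\text{in law}. \tag{2}$$

### Step 2: three alternatives

In this proof a *compound Poisson* process has no drift and no Gaussian part, and it may be zero. For any other Lévy process, $\mathbb P(L_s=0)=0$ for almost every $s$, by [12, Theorem 27.4] or directly for a compound Poisson process with added drift. Its occupation measure thus has no atoms.

*(i) Some point of $\mathcal K$ has $\kappa>0$ or is compound Poisson.* Zoom with $\lambda\to\infty$ in the first case and $\lambda\to0$ in the second. This gives a point of $\mathcal K$ with $L=0$ and $\kappa>0$.

Along the corresponding scales, $m\ge1$ infinite steps produce a profile close to one with at most $m+1$ atoms. Such measures form a closed set. Hence, for all $m$ and $t$,
$$\mathbb P(\rho\text{ has at most }m+1\text{ support points})\ge\mathbb P(1\le \mathrm{Poisson}(\kappa t)\le m).$$
Let $m\to\infty$ and then $t\to\infty$. We find that $\rho$ is almost surely finitely supported. This case is treated in Step 5.

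If (i) fails, we identify the points of $\mathcal K$ with their Lévy processes. Step 1 then gives
$$N_t(L)\overset{d}{=}\rho\qquad\text{for all }L\in\mathcal K,\ t>0. \tag{3}$$

*(ii) Case (i) fails and $\mathcal K$ contains a line $L_t=\pm t$.* By (3), every $N_t(L)$ is almost surely uniform.

No $L\in\mathcal K$ can jump. Otherwise, for suitable $\varepsilon$ and small $t$, there would with positive probability be exactly one jump larger than $\varepsilon$, while the rest of the motion stays within $\varepsilon/3$ of zero. This would leave a gap in the profile.

Brownian motion with any drift is also excluded. Its occupation density is continuous on $\mathbb R$, so it cannot be uniform on an interval. Thus $\mathcal K$ contains only the two lines. Being connected, it is one of them, and (2) gives (B).

*(iii) Case (i) fails and $\mathcal K$ contains no line.* Then $\operatorname{Re}\psi(\xi)>0$ for all $\xi>0$ and $L\in\mathcal K$. Indeed, a zero would force $L$ to have no Gaussian part and to jump only on a lattice. It would be a compound Poisson process plus a nonzero drift, and zooming with $\lambda\to0$ would give a line.

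The map $(L,\xi)\mapsto\psi(\xi)$ is continuous on $\mathcal K\times\mathbb R$, and $\psi(0)=0$. By compactness, $\operatorname{Re}\psi$ and $|\psi|$ are bounded above and away from zero on $\mathcal K\times[1,4]$. Also $|\psi(\varepsilon)|\le\frac12|\psi(1)|$ throughout $\mathcal K$, for some $\varepsilon\in(0,1)$.

Zooming transfers these comparisons to every frequency. Put $w(u)=|\psi(u)|$. Iterating $w(\varepsilon u)\le w(u)/2$, we obtain some $\delta\in(0,1)$ for which
$$cw(u)\le\operatorname{Re}\psi(\xi)\le|\psi(\xi)|\le Cw(u)\quad(u\le\xi\le4u),\qquad w(u)\ge cu^\delta\quad(u\ge1). \tag{4}$$

### Step 3: the profile retains the unit

Fourier analysis of occupation measures goes back to Berman [13]. The next lemma is a spectral counterpart of the almost sure $L^p$ moduli of local times found by Marcus and Rosen [14] for symmetric processes. Here neither symmetry nor the existence of a local time is needed.

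Define
$$F(z)=2\operatorname{Re}\int_0^1(1-s)e^{-sz}ds,\qquad g(u)=\frac2u\int_u^{2u}\operatorname{Re}\frac1{\psi(\xi)}\,d\xi .$$
Under (4), $g(u)$ is comparable to $1/w(u)$. In particular $g(u)\le Cu^{-\delta}$ for $u\ge1$.

**Lemma 1.** *If $L$ satisfies (4) and $\mu=\mu_1(L)$, then $\mathcal E_\mu(u)/g(u)\to1$ almost surely as $u\to\infty$.*

*Proof.* We have $|\hat\mu(\xi)|^2=\int_0^1\!\int_0^1e^{i\xi(L_s-L_{s'})}ds\,ds'$, so
$$\mathbb E|\hat\mu(\xi)|^2=F(\psi(\xi))=2\operatorname{Re}\frac1{\psi(\xi)}+O(w(\xi)^{-2}). \tag{5}$$

Take $u\ge1$ and $\xi,\eta\in[u,4u]$. The covariance of $|\hat\mu(\xi)|^2$ and $|\hat\mu(\eta)|^2$ is an integral over two time intervals. Disjoint intervals contribute zero by independence.

For overlapping intervals, let $s_1,s_2,s_3$ be the gaps between the four ordered endpoints. The middle gap carries frequency $\xi\pm\eta$, and each outer gap carries $\xi$ or $\eta$, up to sign. The joint expectation and the product of expectations are bounded in modulus, respectively, by
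$$e^{-cw(u)(s_1+s_3)-s_2\operatorname{Re}\psi(\xi\pm\eta)}\qquad\text{and}\qquad e^{-cw(u)(s_1+s_2+s_3)} .$$
Integrating over gaps in $[0,1]$ and using (4), we get
$$\big|\operatorname{Cov}(|\hat\mu(\xi)|^2,|\hat\mu(\eta)|^2)\big|\le Cw(u)^{-2}(1+|\xi-\eta|)^{-\delta}. \tag{6}$$

Thus, for any interval $I\subset[u,4u]$, the variance of $\int_I|\hat\mu|^2$ is at most $Cu^{2-\delta}w(u)^{-2}$. If $|I|\ge u/2$ and $u$ is large, the mean is comparable to $u/w(u)$.

Put $u_k=k^{2/\delta}$. By Chebyshev's inequality and the Borel–Cantelli lemma, the integrals over $[u_{k+1},2u_k]$ and $[u_k,2u_{k+1}]$ are almost surely asymptotic to their means. For $u_k\le u\le u_{k+1}$, they bound $u\mathcal E_\mu(u)$ from below and above. Since $u_{k+1}/u_k\to1$, both means are asymptotic to $ug(u)$ by (4) and (5). ∎

**Lemma 2.** *Let $L$ and $L'$ satisfy (4), and let $N_1(L)\overset d=N_1(L')$. Then there is a unique constant $D>0$ such that $g'(u)\sim g(Du)$ as $u\to\infty$. Moreover,*
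$$F(\psi'(\xi))=F(\psi(D\xi))\qquad\text{for all }\xi .$$
*Here primes refer to $L'$.*

*Proof.* Couple the processes so that their profiles coincide. Then $\mu'$ is the image of $\mu$ under a map $x\mapsto Dx+B$, where $D$ is the ratio of the two ranges. At this stage $D$ is random.

We have $\mathcal E_{\mu'}(u)=\mathcal E_\mu(Du)$, so Lemma 1 gives $g'(u)\sim g(Du)$ almost surely. At most one number can satisfy this relation between deterministic functions. Two such numbers would give $g(\lambda u)\sim g(u)$ for some $\lambda>1$. Then $g(\lambda^k)=e^{o(k)}$, which contradicts $g(u)\le Cu^{-\delta}$.

So $D$ is almost surely constant. Now take expectations in $|\hat\mu'(\xi)|^2=|\hat\mu(D\xi)|^2$ and use (5). ∎

### Step 4: alternative (iii) gives (A)

Fix $L\in\mathcal K$. By (3), Lemma 2 applies to $L'_s=L_{ts}$, for which $\psi'=t\psi$ and $g'=g/t$. It provides constants $D(t)$ with $g(D(t)u)\sim g(u)/t$.

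Uniqueness gives $D(st)=D(s)D(t)$. Since $g\to0$, we have $D(t)>1$ for $t>1$. Hence $D$ is increasing, and $D(t)=t^{1/\alpha}$ for some $\alpha>0$. Applying the identity of Lemma 2 twice,
$$F(t\psi(\xi))=F(\psi(t^{1/\alpha}\xi))=F(t\xi^\alpha\psi(1))\qquad(t,\xi>0).$$

The expansion
$$F(tz)=1-\frac t3\operatorname{Re}z+\frac{t^2}{12}\operatorname{Re}z^2+O(t^3) \tag{7}$$
determines $z$ up to conjugation. Therefore $\psi(\xi)$ is $\xi^\alpha\psi(1)$ or its conjugate. By continuity, $\psi(\xi)=\xi^\alpha\psi(1)$ for all $\xi>0$. Thus $L$ is a stable walk.

Next, take any two stable walks with the same profile law. Both satisfy (4), so Lemma 2 gives $F(z'\xi^{\alpha'})=F(zD^\alpha\xi^\alpha)$. By (7), $\alpha'=\alpha$, and $z'$ is $D^\alpha z$ or its conjugate. This says that $L'\overset d=\pm DL$.

Conversely, positive multiples have the same profile. So does $-L$ in law, because $s\mapsto L_{(1-s)-}-L_1$ has the law of $-L$ and the profile of $L$. This proves the last assertion of Theorem 1.

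The process $DL$ has exponent $D^\alpha\psi$. If both $L$ and $L'$ lie in $\mathcal K$, the normalisation (1) therefore forces $D=1$. So $\mathcal K\subset\{L,-L\}$. Being connected, $\mathcal K$ is a single point, and (2) gives (A).

### Step 5: alternative (i) gives (C)

Here $\rho$ is almost surely finitely supported. We must exclude laws whose large steps come in widely separated groups of comparable size. A related obstruction appears in the problem of ties for a sample maximum [15].

At every point of $\mathcal K$ the process $L$ is compound Poisson. Otherwise $\rho$ would have no atoms with probability at least $e^{-\kappa}$.

Every point also has $\Lambda\{|x|>1\}>0$. Otherwise, zooming with $\lambda\to\infty$ would give a line or a Brownian motion with drift. Since $G(r)/h(r)=\Lambda_r\{|x|>1\}$, compactness gives $h\le CG$ for large $r$. In particular $G>0$.

*Clusters.* Write $|X_i|=Q(V_i)$, where $Q(v)=\inf\{r\ge0:G(r)\le v\}$ and the $V_i$ are independent and uniform. Take any integers $n_j\to\infty$ and put $r_j(u)=Q(u/n_j)$. For large $j$,
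$$u\le n_j\,\mathbb P(|X|\ge r_j(u))\le n_jh(r_j(u))\le Cu .$$
Pass to a subsequence along which $n_jh(r_j(u))$ and the pair at $r_j(u)$ converge for every rational $u>0$.

On the time scale $n_j$ and the space scale $r_j(u)$, the limit has infinite steps at some rate $T^-(u)$. It has finite nonzero jumps at a finite rate $T(u)-T^-(u)$, and $T^-(u)\le u\le T(u)$. By the definition of $Q$, the ratio $r_j(v)/r_j(u)$

- tends to infinity for $v<T^-(u)$;
- stays bounded above and away from zero for $T^-(u)<v<T(u)$;
- tends to zero for $v>T(u)$.

The nonempty intervals $(T^-(u),T(u))$ are therefore equal or disjoint. Call them *clusters*, and list them as $I_k=(T_k-p_k,T_k)$. Let $W$ be the rest of $(0,\infty)$.

*The law of $\rho$.* Fix $t>0$ and run the walk for $\lfloor tn_j\rfloor$ steps. The values $n_jV_i$ converge to a Poisson process of rate $t$. Let $\Gamma<\Gamma'$ be its two smallest points.

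If $\Gamma\in I_k$, the limit profile is that of the compound Poisson process of this cluster. The probability that this happens with exactly $m\ge1$ jumps is $e^{-tT_k}(tp_k)^m/m!$.

If $\Gamma\in W$, then almost surely $\Gamma$ is not an endpoint of a cluster. We can then choose rationals $\Gamma<u<v<\Gamma'$ such that $(u,v)$ lies in no cluster, so $r_j(v)/r_j(u)\to0$. The largest step has modulus at least $r_j(u)$, and all the others have modulus at most $r_j(v)$. Their partial sums are $O_{\mathbb P}(r_j(v))$, because $n_jh(r_j(v))$ is bounded. The limit profile is thus a single step.

For every $t$, this countable mixture is the law of $\rho$.

*There are no clusters.* Consider
$$d=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\,\mathbb P\big(\rho\text{ has exactly two atoms and }\rho\{0\}\le\varepsilon\big).$$
A path with $m$ jumps has two atoms only if it alternates between two levels. The mass $\rho\{0\}$ then has a beta law, whose parameters sum to $m+1$ and differ by at most one. These beta densities are uniformly bounded on $[0,1/4]$, so $d$ exists and can be computed term by term:

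- One jump contributes $1$.
- Two jumps contribute $\gamma_k$, the probability that they cancel. Given cancellation, the lower level is the one visited once with probability $1/2$, and its mass then has density $2$ at zero.
- Three or more jumps contribute $0$.

Hence, for all $t>0$,
$$d=\int_Wte^{-tu}du+\sum_k\Big(tp_k+\tfrac12\gamma_kt^2p_k^2\Big)e^{-tT_k}.$$
Let $M$ be Lebesgue measure on $W$ plus $\sum_kp_k\delta_{T_k}$. Dividing by $t^2$ gives
$$d\int_0^\infty ue^{-tu}du=\int_0^\infty M(0,u]\,e^{-tu}du+\tfrac12\sum_k\gamma_kp_k^2e^{-tT_k}.$$
A measure is determined by its Laplace transform. Comparing absolutely continuous parts and using right continuity, we get $M(0,u]=d\cdot u$ for all $u$. Thus $M$ has no atoms, and there are no clusters.

Finally, suppose that $G(2s_j)\le(1-\varepsilon)G(s_j)$ for some $\varepsilon\in(0,1)$ and $s_j\to\infty$. Take $n_j=\lfloor1/G(s_j)\rfloor$ and rationals $1-\varepsilon<u<v<1$. For large $j$ we have $s_j\le r_j(v)\le r_j(u)\le2s_j$, which produces a cluster. This contradiction shows that $G(2r)/G(r)\to1$. Since $G$ is monotone, (C) follows, and Theorem 1 is proved. ∎

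### Reading the scale

Theorem 1 separates the standards in law. In fact, one long history is enough to read $\alpha$.

**Theorem 2.** *In case (A), for any $u_n\to\infty$ with $u_n=o(\sqrt n)$,*
$$\log_2\frac{\mathcal E_{\rho_n}(u_n)}{\mathcal E_{\rho_n}(2u_n)}\longrightarrow\alpha\qquad\text{in probability.}$$

*Proof.* Let $\varphi$ be the characteristic function of $X$. Condition (A) gives $1-\varphi(\theta)\sim z\,\omega(\theta)$ as $\theta\downarrow0$, where $\omega>0$ is regularly varying with index $\alpha$ and $n\omega(1/a_n)\to1$ [16, §8.3]. Since $\operatorname{Re}(1-\varphi(\theta))\ge c\theta^2$ near zero, we have $a_n\ge c\sqrt n$. Thus $u_n/a_n\to0$.

Put $w_n(\xi)=n\omega(\xi/a_n)$. Uniformly for $0<\xi\le Cu_n$,
$$|\varphi(\xi/a_n)|^k\le e^{-c(k/n)w_n(\xi)} .$$
Potter's bounds [16, Theorem 1.5.6] give $w_n(\xi)\ge c\xi^\delta$ for $1\le\xi\le Cu_n$, with $\delta=\min(\alpha,1)/2$. Also $w_n(xu_n)/w_n(u_n)\to x^\alpha$, locally uniformly in $x>0$.

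Let $\mu_n$ be the empirical measure of $S_0/a_n,\dots,S_n/a_n$. Summing geometric series gives, uniformly for $\xi$ comparable to $u_n$,
$$\mathbb E|\hat\mu_n(\xi)|^2\sim\frac{2\operatorname{Re}(1/z)}{w_n(\xi)} .$$
The proof of (6) applies with $w_n$ in place of $w$ and with sums over the three gaps. The only change is the bound $n^{-1}\sum_{k=0}^ne^{-ckw/n}\le C\min(1,1/w)$ for $0<w\le n$. Consequently, for $0<a<b$,
$$\frac{w_n(u_n)}{u_n}\int_{au_n}^{bu_n}|\hat\mu_n(\xi)|^2d\xi\longrightarrow2\operatorname{Re}\frac1z\int_a^bx^{-\alpha}dx$$
in probability. By monotonicity, the convergence is uniform for $a,b$ in compact subsets of $(0,\infty)$.

Let $R_n$ be the range of the walk divided by $a_n$. It converges in law to a finite positive variable, and $\mathcal E_{\rho_n}(u)=\mathcal E_{\mu_n}(u/R_n)$. Therefore, for $\lambda=1,2$,
$$w_n(u_n)\,\mathcal E_{\rho_n}(\lambda u_n)=(K+o_{\mathbb P}(1))(R_n/\lambda)^\alpha,\qquad K=2\operatorname{Re}\frac1z\int_1^2x^{-\alpha}dx>0 .$$
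Taking the ratio proves the claim. ∎

## 4. Filtering data

In [2], returns are called self-similar when their peaked pattern survives the removal of extreme points. Three levels of filtering turn out to be enough to determine what exact self-similarity requires.

Let the returns be stationary and ergodic, so that clustering of volatility is allowed. Assume that their quantile function $q$ is continuous and strictly increasing. Remove a fraction $p\in(0,\frac12)$ of the points at each extreme and rescale. By the ergodic theorem, the profile converges almost surely to the law $\nu_p$ with quantile function
$$x\mapsto\frac{q(p+(1-2p)x)-q(p)}{q(1-p)-q(p)} .$$

**Theorem 3.** *Let $p_0<p_1<p_2$ and $\ell_i=\log\frac{1-2p_0}{1-2p_i}$, and suppose that $\ell_1/\ell_2$ is irrational. Then $\nu_{p_0}=\nu_{p_1}=\nu_{p_2}$ if and only if*
$$q(\tfrac12\pm s)=q(\tfrac12)\pm c_\pm s^\beta\qquad(0\le s\le\tfrac12-p_0)$$
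*for some $c_+,c_-,\beta>0$. In that case $\nu_p$ is the same for all $p\ge p_0$.*

*Proof.* Sufficiency follows by substitution. For necessity, put $f(s)=q(\frac12+s)-q(\frac12)$ and $s_0=\frac12-p_0$. Equality of the quantile functions gives $f(e^{-\ell_i}s)=k_if(s)$ for $|s|\le s_0$, with $0<k_i<1$.

Let $\beta=-\log k_1/\ell_1$. For either sign, the function $H(y)=\log|f(\pm s_0e^{-y})|+\beta y$ is continuous and $\ell_1$-periodic on $[0,\infty)$, and hence bounded. The difference $H(y+\ell_2)-H(y)$ is constant, so it must be zero. A continuous function with two incommensurable periods is constant. ∎

The irrationality condition holds for the levels used in [2]. Removing 100, 200 and 400 of 1750 points, half at each end, gives $e^{\ell_1}=33/31$ and $e^{\ell_2}=11/9$.

Self-similarity under filtering is thus a property of the centre of the distribution. If the density is continuous and positive at the median, it forces a uniform profile. Neither a Gaussian nor a Lévy noise qualifies. A self-similar profile with a central peak must have $\beta>1$, and its density then diverges at the median like $|x-q(\frac12)|^{1/\beta-1}$.

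## 5. Crashes

The patterns before crashes in [2] appear to follow a deterministic rule, and their low values are more densely occupied than their high values. Can a walk with independent steps behave in this way?

We make the first feature precise by calling a walk *frozen* if $\rho_n$ converges in probability to a non-random measure. Independent long histories of such a walk give the same picture.

**Theorem 4.** *A walk as in Section 3 is frozen if and only if (B) holds, and its limit profile is then uniform. For every walk and every $n$, conditionally on a nonzero range, $\rho_n$ has the same law as its mirror image under $y\mapsto1-y$.*

*Proof.* By Theorem 1, only cases (A), (B) and (C) need to be considered. The limit is uniform in (B) and random in (C).

In (A), let $R$ be the range of $Z$ on $[0,1]$. Lemma 1 gives $u^\alpha\mathcal E_\rho(u)\to KR^\alpha$ almost surely. If $\rho$ were non-random, $R$ would be constant. This is impossible, since $R\ge|Z_1|$ and $Z_1$ is unbounded.

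For the second claim, the walk $S_n-S_{n-t}$, $0\le t\le n$, has the same law as $S_t$, and its profile is the mirror image of $\rho_n$. ∎

Freezing alone is therefore not a warning. Every walk with a finite nonzero mean freezes, although its future steps are independent of its pattern. A bias towards low values is not a warning either, since it is exactly as likely as the opposite bias.

The two features together are more informative. No law of independent, identically distributed steps, however skewed or heavy-tailed, gives a frozen limit that favours low values.

## 6. Summary

We have replaced the visual scale of walks by a classification that is provably complete. In particular:

(1) The only limit profiles of random walks are those of stable walks, of a line and of a single step. Each has a necessary and sufficient condition. The profile law identifies a stable walk up to a nonzero factor, and a single pattern gives a consistent estimate of its index.

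(2) Agreement of filtered returns at three incommensurable levels forces a power law at the median.

(3) A random walk freezes only by becoming a line, and its profile is then uniform.

The limit statements carry no rates, and those about walks assume independent, identically distributed steps. We have analysed no market data and make no claim that crashes can be forecast. The results specify which limit patterns a random walk can explain and which require a different model.
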